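\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cent}{\operatorname{Cent}}

\newtheorem{xthm}{Theorem}[section]
\newtheorem{xlem}[xthm]{Lemma}
\newtheorem{xcor}[xthm]{Corollary}
\theoremstyle{remark}
\newtheorem{xrem}[xthm]{Remark}
\newtheorem{xdf}[xthm]{Definition}
\newtheorem{xexample}[xthm]{Example}

\begin{document}
\begin{center}
{\Large \bf Traces on Brauer Algebras by Counting Pauses}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Vershik--Nikitin criterion for pascalized graphs, and of the
resulting description of the finite traces on the infinite-dimensional Brauer, walled Brauer
and partition algebras. The proof counts in two ways the back-and-forth steps of a walk, and
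it uses no ergodic theory. The same count shows that pascalization of an arbitrary graded
graph creates no new central measures exactly when the vertex degrees are unbounded. This
includes the coupled Young graph, for which the statement was conjectured by Wahl.
\end{abstract}

\section{Diagram algebras and walks on graded graphs}

Let $V$ be a complex vector space of large dimension $\delta$. The operators on $V^{\otimes n}$
that commute with the orthogonal group form the {\it Brauer algebra} $Br_n$ \cite{Brauer}. The
general linear group, acting on $V^{\otimes n}\otimes V^{*\otimes m}$, leads in the same way
to the {\it walled Brauer algebra} $Br_{n,m}$ of V.~Turaev and K.~Koike \cite{Turaev,Koike}.
The groups $S_\delta$ and $S_{\delta-1}$, acting on $V^{\otimes n}$, lead to the {\it partition
algebras} $Part_{2n}$ and $Part_{2n+1}$ of P.~Martin (see \cite{Martin,HR}). All these algebras
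have bases of diagrams with structure constants polynomial in $\delta$, so they make sense for
complex $\delta$. We fix a generic value, $\delta\in\C\setminus\Z$.

We deal with three towers $B_0\subset B_1\subset\dots$, each accompanied by a tower of finite
groups $G_0\subset G_1\subset\dots$:
$$
\begin{array}{c|c|c|c}
B_n & \varinjlim B_n & G_n & \varinjlim G_n\\[2pt] \hline
Br_n & Br_\infty & S_n & S_\infty\\
Br_{\lceil n/2\rceil,\lfloor n/2\rfloor} & Br_{\infty,\infty} &
S_{\lceil n/2\rceil}\times S_{\lfloor n/2\rfloor} & S_\infty\times S_\infty\\
Part_n & Part_\infty & S_{\lfloor n/2\rfloor} & S_\infty
\end{array}
$$
The noninvertible diagrams span an ideal $J_n\subset B_n$, and there are isomorphisms
$B_n/J_n\cong\C[G_n]$ compatible with the embeddings.

By a {\it graded graph} $\Ga$ we mean a graph with finite levels
$\Ga_0=\{\emptyset\},\Ga_1,\Ga_2,\dots$, with finitely many edges between consecutive levels
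and no other edges. Every vertex must have a successor, and every vertex except the root
$\emptyset$ a predecessor. Multiple edges are allowed, and are counted separately in paths,
degrees and sums. We write $|\la|$ for the level of $\la$, write $\la\nearrow\nu$ for an
upward edge, and let $\dim\la$ be the number of upward paths from $\emptyset$ to $\la$. The
main example is the {\it Bratteli diagram} of a tower $\C=A_0\subset A_1\subset\dots$ of
finite-dimensional semisimple algebras. There $\Ga_l$ is the set of simple $A_l$-modules, the
edges record the multiplicities of restriction, and $\dim\la$ is the dimension of the
module~$\la$.

A {\it walk} on $\Ga$ starts at $\emptyset$ and may traverse edges in either direction. The
following graph, named by A.~Vershik and P.~Nikitin \cite{VN}, has the walks as its upward
paths.

\begin{xdf}
The {\it pascalized graph} $\Pi(\Ga)$ has on its $n$-th level the pairs $(n,\la)$ with
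$|\la|\le n$ and $|\la|\equiv n\pmod 2$. The edges from $(n,\la)$ to $(n+1,\nu)$ are copies of
the edges of $\Ga$ between $\la$ and $\nu$.
\end{xdf}

Thus $\dim(n,\la)$ counts the walks of length $n$ that end at $\la$; we set it equal to zero
when there are none. Let $Y_\Ga$ be the space of infinite upward paths from the root. Then
$Y_{\Pi(\Ga)}$ is the space of infinite walks, and $Y_\Ga\subset Y_{\Pi(\Ga)}$ consists of the
walks that never step down. Put
$$
c_k=\dim(2k,\emptyset),\qquad
r_n=\max_{\la,\ |\la|<n}\frac{\dim(n-2,\la)}{\dim(n,\la)}\quad(n\ge2),
$$
where the maximum is over vertices $(n,\la)$ of $\Pi(\Ga)$.

\begin{xexample}
If $\Ga$ is the half-line $\Z_+$, the closed walks are the Dyck paths and $c_k$ is the Catalan
number. In this case $r_{2k}\ge c_{k-1}/c_k>1/4$.
\end{xexample}

As in \cite{VN}, we take the branching rules of the three towers from the literature. They are
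due to H.~Wenzl \cite{Wenzl} for the Brauer algebras and to Martin for the partition algebras
(see \cite{Martin,HR}); for the walled Brauer algebras see \cite{Nikitin}. They serve only to
translate statements on graphs into statements on algebras.

\begin{xthm}\label{thm:branching}
In each of the three cases the algebras $B_n$ are semisimple, and their Bratteli diagram is
$\Pi(\Ga)$, where $\Ga$ is the Bratteli diagram of the algebras $\C[G_n]$. For $|\la|=n$ the
module $(n,\la)$ is the module $\la$ lifted from $B_n/J_n$.
\end{xthm}

\section{Pauses and central measures}

A Borel probability measure on $Y_\Ga$ is {\it central} if the probability of beginning with a
given finite path depends only on the last vertex of that path. Let $\Cent(\Ga)$ be the set of
such measures, and let $C_\la$ be the set of paths through $\la$. A {\it finite trace} on the
union of a tower $\{A_n\}$, equipped with compatible $C^*$-structures, is a positive linear
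functional $f$ with $f(1)=1$ and $f(ab)=f(ba)$. If $\Ga$ is the Bratteli diagram of the tower
and $\chi_\la$ is the character of $\la$, then the formula
\begin{equation}\label{eq:trace}
f|_{A_n}=\sum_{\la\in\Ga_n}\mu(C_\la)\,\frac{\chi_\la}{\dim\la}
\end{equation}
is the standard affine bijection between finite traces $f$ and central measures $\mu$ (see
\cite{VK}).

Our aim is the main result of \cite{VN} (Theorems 2.10, 2.11 and Corollary 2.12 there). {\it
Suppose that induction from $A_{l-1}$ to $A_l$ multiplies all dimensions by the same number
$a_l$. Then $r_n\to0$ if and only if the $a_l$ are unbounded, and in that case every central
measure on $\Pi(\Ga)$ is carried by $\Ga$.}

According to \cite{VN}, the answer for the Brauer algebra had been announced by S.~Kerov. The
proof in \cite{VN} expresses $\dim(n,\la)$ through a recursively defined array $M(n,l)$. Two
interlacing chains of inequalities for this array locate the maximum in $r_n$ and give
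monotonicity in $n$, and the ergodic method then yields the statement on measures. J.~Wahl
\cite{Wahl2} adapted this approach to the rook-Brauer algebra. In the proof below there is no
need to locate the maximum or to prove monotonicity, because one double count bounds all the
ratios at once.

\begin{xlem}\label{lem:pauses}
For every graded graph and all $1\le k\le m=\lfloor n/2\rfloor$,
$$
r_n\le c_k^{-1/k}+\frac km .
$$
\end{xlem}
\begin{proof}
Choose one edge at each vertex $v$ of $\Ga$. The {\it pause} at $v$ consists of two steps,
along this edge and back. Fix a vertex $(n,\la)$, and take a uniformly random walk of length
$n$ ending at $\la$. Cut its first $2m$ steps into $m$ consecutive pairs, and let $X$ be the
number of pairs that are pauses.

Exactly $\dim(n-2j,\la)$ of the walks have pauses in $j$ prescribed places. Indeed, deleting
these pauses leaves a walk of length $n-2j$ to $\la$, and into any such walk they can be
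inserted in exactly one way. Summing over the choices of places, we get
\begin{equation}\label{eq:moments}
\E\binom Xj=\binom mj\frac{\dim(n-2j,\la)}{\dim(n,\la)},\qquad 1\le j\le m.
\end{equation}
A closed walk followed by a walk to $\la$ is again a walk to $\la$, so
$c_k\dim(n-2k,\la)\le\dim(n,\la)$. Put $Z=\max(X-k,0)$. By convexity and \eqref{eq:moments}
with $j=k$,
$$
(\E Z)^k\le\E\bigl[Z^k\bigr]\le\E\bigl[X(X-1)\cdots(X-k+1)\bigr]\le\frac{m^k}{c_k}.
$$
Now \eqref{eq:moments} with $j=1$ gives
\[
\frac{\dim(n-2,\la)}{\dim(n,\la)}=\frac{\E X}m\le\frac{\E Z+k}m\le c_k^{-1/k}+\frac km.
\qedhere
\]
\end{proof}

\begin{xlem}\label{lem:support}
If $r_n\to0$, then every central measure on $\Pi(\Ga)$ is carried by $Y_\Ga$, and restriction
to $Y_\Ga$ is an affine bijection $\Cent(\Pi(\Ga))\to\Cent(\Ga)$.
\end{xlem}
\begin{proof}
Let $u$ be a walk of length $p$ that contains a downward step. It ends on a level at most
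$p-2$, so some walk $u'$ of length $p-2$ has the same end. Let $n\ge p$. Replacing $u$ by $u'$,
we see that at most $\dim(n-2,\nu)$ of the $\dim(n,\nu)$ walks of length $n$ to a vertex $\nu$
begin with $u$. Under a central measure, the first $n$ steps are uniformly distributed given
their end. Hence the probability of beginning with $u$ is at most $r_n$ for all $n\ge p$, and
so it is zero. There are countably many walks $u$, which proves the first claim.

Every path of $\Pi(\Ga)$ to a vertex $(n,\la)$ with $|\la|=n$ lies in $\Ga$. So for measures
carried by $Y_\Ga$, centrality on $\Pi(\Ga)$ and centrality on $\Ga$ are the same condition.
\end{proof}

Now let $\Ga$ be the Bratteli diagram of a tower $\C=A_0\subset A_1\subset\dots$, and suppose
that there are numbers $a_l$ with
\begin{equation}\label{eq:ind}
\dim\bigl(\Ind_{A_{l-1}}^{A_l}\la\bigr)=a_l\dim\la\qquad(l\ge1,\ \la\in\Ga_{l-1}).
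\end{equation}
Inducing the regular module shows that necessarily $a_l=\dim A_l/\dim A_{l-1}\ge1$.

\begin{xthm}[Vershik--Nikitin]\label{thm:main}
Under condition \eqref{eq:ind},
$$
\lim_{n\to\infty}\max_{\la,\ |\la|<n}\frac{\dim(n-2,\la)}{\dim(n,\la)}=0
\quad\Longleftrightarrow\quad\sup_l a_l=\infty .
$$
When this holds, all central measures on $\Pi(\Ga)$ are carried by $Y_\Ga$, and they are
exactly the central measures on $\Ga$.
\end{xthm}
\begin{proof}
By the definition of $\dim$, and by \eqref{eq:ind} with Frobenius reciprocity,
$$
\sum_{\eta:\,\eta\nearrow\la}\dim\eta=\dim\la\quad(\la\ne\emptyset),\qquad
\sum_{\nu:\,\la\nearrow\nu}\dim\nu=a_{|\la|+1}\dim\la .
$$
Prescribe the sequence of levels that a walk is to visit, and define the weight of this
sequence as the product of the numbers $a_l$ over its downward steps $l\to l-1$. Applying one
of the two identities at each step, we find that the number of such walks ending at a vertex
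$\la$ of the last level is the weight times $\dim\la$. In particular, $c_k$ is the total weight
of the Dyck paths of length $2k$.

Consider the Dyck path that climbs to level $l$, goes down and up $l$ times, and descends to
$0$. It has length $4l$, and it gives $c_{2l}\ge a_l^{\,l}$. Lemma~\ref{lem:pauses} with $k=2l$
yields
$$
r_n\le\frac1{\sqrt{a_l}}+\frac{2l}{\lfloor n/2\rfloor}\qquad(n\ge4l).
$$
Hence $r_n\to0$ if the $a_l$ are unbounded.

If $a_l\le a$ for all $l$, then $c_k\le(4a)^k$, since there are at most $4^k$ Dyck paths of
length $2k$. As $r_{2j}\ge c_{j-1}/c_j$, we get $r_2r_4\cdots r_{2k}\ge(4a)^{-k}$ for all $k$,
so $r_n\not\to0$.

The last assertion follows from Lemma~\ref{lem:support}.
\end{proof}

For group algebras $A_l=\C[G_l]$, condition \eqref{eq:ind} holds with $a_l=[G_l:G_{l-1}]$. In
our three cases $a_{2l}$ equals $2l$, $l$ and $l$, respectively, so Theorem~\ref{thm:main}
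applies.

\begin{xcor}[Vershik--Nikitin]
The central measures on the Bratteli diagram $\Pi(\Ga)$ of $Br_\infty$, $Br_{\infty,\infty}$ or
$Part_\infty$ are exactly the central measures on its subgraph $\Ga$. The finite traces on
these algebras are exactly the lifts of the finite traces on $\C[S_\infty]$,
$\C[S_\infty\times S_\infty]$ and $\C[S_\infty]$, respectively.
\end{xcor}
\begin{proof}
The first statement follows from Theorems \ref{thm:branching} and~\ref{thm:main}. Consequently,
formula \eqref{eq:trace} for $B_n$ involves only the modules $(n,\la)$ with $|\la|=n$. By
Theorem~\ref{thm:branching}, it is then the lift of formula \eqref{eq:trace} for $\C[G_n]$ with
the same measure.
\end{proof}

\begin{xrem}
Several ideas above are borrowed. The shortening of a walk in Lemma~\ref{lem:support} comes
from \cite[Lemma 2.2]{VN}, where it is combined with the ergodic method. The two dimension
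identities and the oscillating path used to estimate $c_k$ also appear in \cite{VN}. The new
step is Lemma~\ref{lem:pauses}, which we have not found in the literature. It has two classical
relatives: the use of the holding steps of a Markov chain in ratio limit theorems \cite{KO},
and the comparison of sampling with and without replacement in the finite de~Finetti theorem
\cite{DF}.
\end{xrem}

\section{About arbitrary graded graphs}

Neither lemma uses condition \eqref{eq:ind}, so the criterion has a version for all graphs.
Nothing in this section is needed for the results above.

\begin{xthm}\label{thm:general}
For a graded graph $\Ga$ the following are equivalent:
\begin{enumerate}
\item the degrees of the vertices of $\Ga$ are unbounded;
\item $r_n\to0$;
\item every central measure on $\Pi(\Ga)$ is carried by $Y_\Ga$.
\end{enumerate}
\end{xthm}
\begin{proof}
Let $\la$ be a vertex of level $l\ge1$ and degree $d$. A walk may climb to $\la$, make $l$
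trips there and back along arbitrary edges at $\la$, and descend to the root. So
$c_{2l}\ge d^{\,l}$, and $\limsup r_n\le d^{-1/2}$ by Lemma~\ref{lem:pauses}. Thus 1 implies 2.
By Lemma~\ref{lem:support}, 2 implies 3.

Suppose that all degrees are at most $d$. Then $c_k\le d^{2k}$, and hence
$c_{k-1}/c_k\ge1/(2d^2)$ for infinitely many $k$. For a finite walk $u$, let $P_k(u)$ be the
proportion of the closed walks of length $2k$ that begin with $u$. By the diagonal process,
choose a sequence of the above $k$ along which $P_k(u)$ converges for every $u$. The limit
equals $1$ for the empty walk, is additive over the finitely many one-step extensions of $u$,
and depends only on the length and the end of $u$. It therefore defines a central measure on
$\Pi(\Ga)$. If $u$ is the pause at the root, then $P_k(u)=c_{k-1}/c_k\ge1/(2d^2)$. So this
measure is not carried by $Y_\Ga$, and 3 implies 1.
\end{proof}

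The vertices of the {\it coupled Young graph} of \cite{Wahl2} are pairs $(\alpha,\beta)$ of
Young diagrams. An upward step either adds a box to $\beta$ or moves a box from $\beta$ to
$\alpha$. Wahl showed that its pascalization is the Bratteli diagram of the generic diagram
algebras attached to the hyperoctahedral groups. He conjectured the following statement, and
reduced it to a family of numerical inequalities.

\begin{xcor}
Every central measure on the pascalization of the coupled Young graph is carried by the coupled
Young graph itself.
\end{xcor}
\begin{proof}
A box can be added to the staircase $\beta=(s,s-1,\dots,1)$ in $s+1$ ways, so the degrees are
unbounded.
\end{proof}

Related results are known in the case of bounded degree. For the Fibonacci tree, the
probability of a pause is one of the two parameters in the list of ergodic central measures
found in \cite{Wahl1}. For random walks on groups, A.~Dor-On, I.~Gekhtman and P.~Prudnikov
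\cite{DGP} decompose the minimal space-time Martin boundary into pieces indexed by an interval
$[0,R]$, where $R$ is the inverse spectral radius. In that picture, graphs of unbounded degree
correspond to the degenerate case $R=0$.

\end{document}
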